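# Locating the ground-state critical point of weakly interacting Ising chains from product-state quenches

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench in the transverse-field Ising chain, short-range correlators develop a kink at the quantum critical point. Numerics and mean-field theory suggest that weak interactions of strength Δ preserve the kink at prethermal times but displace it from the ground-state transition. We prove both statements and show how to remove the displacement. For any finite-range perturbation with Ising and time-reversal symmetry, we determine the time-averaged nearest-neighbor correlator of the infinite chain with error o(Δ), at times from 1/Δ up to order Δ⁻¹ln(1/Δ). Its finite-time scaling function is independent of the perturbation and has a closed form. The position of the kink depends on the initial state. For next-nearest-neighbor interactions, tilting the initial spins reduces the leading displacement about 38-fold. A fixed linear combination of the kink positions for three product states cancels it, with no knowledge of the interaction strength.

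*Introduction.*—Quantum simulators built from trapped ions or Rydberg atoms can prepare product states and follow their evolution far more easily than they can prepare critical ground states. It is therefore useful to know what a quench reveals about a quantum phase transition.

For free fermions, late-time local observables are nonanalytic at the quantum critical point [1–3]. Titum, Iosue, Garrison, Gorshkov, and Gong [4] turned this into a finite-time scaling method and applied it to nearly integrable Ising chains. For a next-nearest-neighbor coupling Δ, their mean-field theory puts the dynamical critical field at $1+\frac32\Delta$ and the ground-state one at $1+\frac{16}{3\pi}\Delta$. They checked the dynamics on up to 25 spins. This left two problems. The existence and position of the kink in an infinite interacting chain were not established, and the predicted error is of the same order as the interaction effect one wants to measure.

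In this Letter we first obtain the complete scaling function, whose linear term was found in Ref. [4]. Second, we prove that the same function governs interacting chains, with an explicit error rate, and that the dynamical and ground-state critical points differ. Finally, we use the dependence on the initial state to recover the ground-state critical point with error o(Δ) instead of O(Δ).

Later work found related signatures numerically in chaotic chains [5], edge magnetizations [6], and string observables [7], and described such quenches by time-dependent mean-field theory [8]. Mean-field dynamics at $t\sim1/\Delta$ has also been derived under unproved assumptions [9]. Rigorous comparisons with free dynamics based on Lieb–Robinson bounds have error $\Delta t^2$ in one dimension [10]. The much longer kinetic time has been reached for equilibrium correlations in dimension $d\ge4$ [11]. Our treatment adds three things. (i) It controls a one-dimensional quench at finite energy density beyond $t\sim1/\Delta$. (ii) It resolves the kink, which is itself only an O(Δ) effect. (iii) It removes the first-order bias of the method.

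*Model.*—We set the Ising coupling to one and study the infinite chain

$$H=H_0+\Delta V+V',\qquad H_0=-\sum_j\sigma^x_j\sigma^x_{j+1}+B\sum_j\sigma^z_j ,\tag{1}$$

with Δ>0. Both perturbations are translation invariant and even, meaning that their terms commute with $\prod_j\sigma^z_j$. The main perturbation $V=\sum_jv_j$ has finite range and is real in the $\sigma^z$ basis.

The optional tail is $V'=\sum_{j,r}V'_{j,r}$, with $V'_{j,r}$ supported on $[j,j+r]$. For a fixed constant $b$ we assume

$$\|V'\|_\star\equiv\sum_r(1+r)^3\|V'_{0,r}\|\le b\Delta^{3/2},\qquad |B-1|\le b\Delta .\tag{2}$$

Both models of Ref. [4] are included. The next-nearest-neighbor (NNN) chain has $V=-\sum_j\sigma^x_j\sigma^x_{j+2}$ and $V'=0$. The chain with couplings $r^{-\alpha}$ at large α has the same $V$, with $\Delta=2^{-\alpha}$ and $\|V'\|_\star=O(3^{-\alpha})$.

The initial state is the product state with Bloch vector $(\sqrt{1-m^2},0,-m)$, where $|m|<1$. Reference [4] used $m=0$. We measure

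$$G(t)=\langle\sigma^x_j(t)\sigma^x_{j+1}(t)\rangle,\qquad G_{\rm av}(t)=\frac1t\int_0^tG(s)\,ds .$$

Introduce the Majorana operators $\alpha_j=\sigma^x_j\prod_{l<j}(-\sigma^z_l)$ and $\beta_j=-\sigma^y_j\prod_{l<j}(-\sigma^z_l)$, and write

$$\Gamma_r=\langle i\beta_j\alpha_{j+r}\rangle,\qquad z(k)=\sum_r\Gamma_re^{ikr}.$$

Then $\Gamma_0=-\langle\sigma^z\rangle$ and $\Gamma_1=-G$. Initially $\Gamma_0=m$ and $\Gamma_r=-(1-m^2)m^{r-1}$ for $r\ge1$. Every other product of two distinct Majoranas contains a $\sigma^y$ and has zero expectation. Hence

$$z_0(k)=\frac{m-e^{ik}}{1-me^{ik}} .\tag{3}$$

*Results at the integrable point.*—Consider $H_0$ alone and put $\mu=B-1$. For small μ and $t\ge1$, Sec. S.I gives

$$G_{\rm av}(t)=\frac{1+m-m^2}{2}-\frac{1+m}{2}\mu+\frac{F(\mu t)}{t}+O(\mu^2+t^{-3/2}).\tag{4}$$

The even function $F$ is determined by

$$F(0)=\frac18,\qquad F'(x)=\frac12\int_0^{4x}\frac{J_1(y)}{y}\,dy ,\tag{5}$$

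where $J_1$ is a Bessel function. For small $x$ we have $F'(x)\simeq x$, the linear law of Ref. [4]. For large $|x|$ we have $F(x)\sim|x|/2$, which is the kink. Its strength does not depend on $m$.

Two Gaussian states of the critical chain will be needed. The late-time state of the quench to $B=1$ has

$$\bar\Gamma_1=-\tfrac12(1+m-m^2),\qquad \bar\Gamma_r=-\tfrac12(1-m^2)m^{r-1}\quad(r\ge2).\tag{6}$$

The critical ground state has

$$\Gamma^{\rm gs}_r=\frac{2}{\pi(1-2r)} .\tag{7}$$

Both obey $\Gamma_{1-r}=-\Gamma_r$, and neither has αα or ββ correlations between different sites.

*Results away from integrability.*—Let $\mathcal V(\Gamma)$ be the polynomial obtained by evaluating $v_0$ with Wick's theorem, using only the contractions $\Gamma_r$. Define

$$c[\Gamma]=\sum_r\frac{\partial\mathcal V}{\partial\Gamma_r},\qquad B_c^{\rm dy}(m)=1+\Delta\,c[\bar\Gamma(m)],\qquad B_c^{\rm gs}=1+\Delta\,c[\Gamma^{\rm gs}].\tag{8}$$

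These are the first-order Hartree–Fock values, as in Refs. [4,12]. The next two theorems show that they describe the interacting chain. Constants $C$ depend only on $V$, $m$, and $b$, and Δ is assumed sufficiently small.

**Theorem 1.** *Let $\mu=B-B_c^{\rm dy}(m)$. There is a number $g$, depending only on $V$ and $m$, such that for all $t\ge1$*

$$\left|G_{\rm av}(t)-G_c+\frac{1+m}{2}\mu-\frac{F(\mu t)}{t}\right|\le\frac Ct\left[t^{-1/2}+\Delta^{1/10}e^{C\Delta t}\ln(2+t)\right],\tag{9}$$

*where $G_c=\frac12(1+m-m^2)+g\Delta$.*

The proof is in Secs. S.I–S.III. We first show that the fermion fields follow a quadratic Hamiltonian with error $\Delta^{1/10}e^{C\Delta t}$. This alone is too crude, because the kink is of size Δ. At criticality, however, $G$ is half the energy density up to sign, plus a term that is a time derivative in each momentum mode. Energy conservation and time averaging then supply the additional factor $1/t$.

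Take $t=t_0/\Delta$ with $t_0$ fixed, and a field step $\delta B=\Delta^{31/30}$, which is much smaller than the width $1/t$ of the kink. Since $F'''$ is bounded, Eq. (9) gives

$$\frac{G_{\rm av}|_{B+\delta B}-G_{\rm av}|_{B-\delta B}}{2\,\delta B}=-\frac{1+m}{2}+F'(\mu t)+O\!\left(\Delta^{1/15}\ln\tfrac1\Delta\right).\tag{10}$$

This is the crossing and scaling collapse observed in Ref. [4].

Now let $\Delta\to0$ and $\Delta t\to\infty$ with $\Delta t\le\ln(1/\Delta)/(20C)$. At fixed $x=\mu/\Delta$,

$$\frac{G_{\rm av}-G_c}{\Delta}\longrightarrow-\frac{1+m}{2}x+\frac{|x|}{2}.\tag{11}$$

The limiting curve has exactly one kink, at $B_c^{\rm dy}(m)$.

For ground states, we label the phases by the winding number of $z(k)$. For $H_0$ it equals one in the ferromagnet and zero in the paramagnet. By a ground state of $H$ we mean any infinite-volume limit of translation-invariant ground states of its fermionic form on rings.

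**Theorem 2.** *The winding number of every ground state of $H$ is one if $B<B_c^{\rm gs}-C\Delta^{11/10}$ and zero if $B>B_c^{\rm gs}+C\Delta^{11/10}$.*

The proof is in Sec. S.IV. For the NNN chain, $\mathcal V=\Gamma_0\Gamma_2-\Gamma_1^2$ and $c=\Gamma_0-2\Gamma_1+\Gamma_2$. Therefore

$$B_c^{\rm dy}(m)=1+\Delta\left[\frac32+\frac{m(1-m)(2-m)}{2}\right],\qquad B_c^{\rm gs}=1+\frac{16}{3\pi}\Delta .\tag{12}$$

At $m=0$ this establishes the two values predicted in Ref. [4], which differ by $0.198\Delta$.

The bracket is largest at $m=1-1/\sqrt3$, where it equals $\frac32+\frac1{3\sqrt3}$. The displacement is then $0.0052\Delta$. A global rotation of the initial state thus reduces it by a factor of about 38, although no single tilt removes it.

Several tilts together do remove it. Fix $t=t_0/\Delta$ and a window of fields of width O(Δ) containing $B_c^{\rm dy}(m)$. Let $\hat B(m)$ be any maximizer, over that window, of the measured second difference

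$$G_{\rm av}|_{B+1/t}-2G_{\rm av}|_B+G_{\rm av}|_{B-1/t}.$$

**Theorem 3.** *For each $R$ there are tilts $m_0,\dots,m_R$ and weights $\lambda_0,\dots,\lambda_R$, depending only on $R$, with the following property. If $v_0$ acts on $R$ consecutive sites and is at most quartic in the fermions, then*

$$\sum_i\lambda_i\hat B(m_i)=B_c^{\rm gs}+O\!\left(\Delta^{21/20}\sqrt{\ln(1/\Delta)}\right).\tag{13}$$

*If $V$ is any combination of $\sigma^x_j\sigma^x_{j+2}$, $\sigma^z_j\sigma^z_{j+1}$, and fermion bilinears such as $\sigma^y_j\sigma^y_{j+1}$, the left side may be taken to be*

$$\left(2-\frac{8}{3\pi}\right)\hat B(\tfrac12)+\left(\frac{80}{9\pi}-3\right)\hat B(0)+\left(2-\frac{56}{9\pi}\right)\hat B(-\tfrac12).\tag{14}$$

*Proof.* Poisson's integral for $J_1$ gives $F''(x)=\frac2\pi\int_{-1}^1\sqrt{1-y^2}\cos(4xy)\,dy$. By Theorem 1, $t$ times the second difference therefore equals $F_2(\mu t)+O(\Delta^{1/10}\ln\frac1\Delta)$, where

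$$F_2(x)=\frac1{2\pi}\int_{-1}^1\sqrt{1-y^2}\,\frac{\sin^22y}{y^2}\cos(4xy)\,dy .$$

This is the Fourier transform of a nonnegative integrable function, so $F_2(0)-F_2(x)\ge\min(x^2,1)/C$. Hence $\hat B(m)$ equals $B_c^{\rm dy}(m)$ up to the error in Eq. (13).

For quartic $V$, the function $c[\Gamma]$ is affine. After using $\Gamma_{1-r}=-\Gamma_r$, it involves only $\Gamma_1,\dots,\Gamma_R$. It thus suffices to solve

$$\sum_i\lambda_i=1,\qquad\sum_i\lambda_i\bar\Gamma_r(m_i)=\Gamma_r^{\rm gs}\quad(1\le r\le R).$$

The polynomials $1,\bar\Gamma_1(m),\dots,\bar\Gamma_R(m)$ have distinct degrees and are linearly independent. Some choice of $R+1$ tilts therefore makes this system invertible.

For the listed couplings only $\Gamma_1$ and $\Gamma_2$ enter. The pair $(-\bar\Gamma_1,-\bar\Gamma_2)$ equals $(\frac58,\frac3{16})$, $(\frac12,0)$, and $(\frac18,-\frac3{16})$ at $m=\frac12,0,-\frac12$. The weights in Eq. (14) sum to one and combine these pairs into $(\frac2\pi,\frac2{3\pi})$. ∎

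*Discussion.*—The protocol needs only global spin rotations and a nearest-neighbor measurement. The weights in Eq. (14) are about 1.15, −0.17, and 0.02, so they amplify measurement errors little. Four tilts cover arbitrary weak XYZ couplings up to next-nearest neighbors.

The results are asymptotic in Δ. We have not evaluated the constants or optimized the exponents, so the bounds do not provide an error bar at a given coupling such as Δ=0.1. Theorem 2 locates the change of winding number and makes no claim about critical exponents.

Several questions remain. (i) Can the proof be extended to the time at which collisions stop the kink from sharpening? (ii) Can further initial states cancel the displacement at order Δ², or for interactions beyond quartic order? (iii) Does a similar conservation argument expose the weaker singularities of higher-dimensional fermion systems?

# Supplemental Material

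Section S.I solves a quadratic reference dynamics and derives Eqs. (4)–(7). Section S.II shows that the interacting fields follow this dynamics. Section S.III completes the proof of Theorem 1, and Sec. S.IV proves Theorem 2.

## S.I. THE QUADRATIC REFERENCE DYNAMICS

### A. Initial state and mean-field Hamiltonian

Even spin operators are even polynomials in $\gamma_{2j}=\alpha_j$ and $\gamma_{2j+1}=\beta_j$. Under assumption (2), the infinite-volume Heisenberg evolution $\tau_t$ exists on the whole fermion algebra [13]. Write $\gamma(f)=\sum_xf_x\gamma_x$, so that $\|\gamma(f)\|\le\sqrt2\|f\|$ with the $\ell^2$ norm. We abbreviate $\int_k=\int_{-\pi}^{\pi}dk/2\pi$.

Let ω be the initial state on even operators, extended by zero to odd ones, and let Ω be its cyclic (GNS) vector. In the (α,β) basis, the covariance $S_{xy}=\omega(\gamma_x\gamma_y)$ has Fourier symbol

$$S(k)=\begin{pmatrix}1&iz_0^*\\-iz_0&1\end{pmatrix}.$$

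Since $|z_0|=1$, the operator $P=S/2$ is a projection. Its complex conjugate is $1-P$, and $\gamma(f)\Omega=0$ whenever $Pf=0$. Thus Ω is a Fock vacuum.

Let $\bar\omega$ be the Gaussian state of Eq. (6). Let $Q$ be the quadratic part of $V$ when $V$ is Wick ordered with respect to $\bar\omega$. Both $V$ and $\bar\omega$ are invariant under complex conjugation, so only βα terms occur:

$$Q=\sum_{j,r}\frac{\partial\mathcal V}{\partial\Gamma_r}(\bar\Gamma)\,i\beta_j\alpha_{j+r}.$$

Define

$$H^{\rm mf}=H_0+\Delta Q,\qquad W=V-Q,\qquad D=H-H^{\rm mf}=\Delta W+V'.$$

Then $\|D\|_\star\le C\Delta$. Commuting with $\gamma_x$ lowers the Wick degree by one. Consequently, **$[W,\gamma_x]$ has no linear term when Wick ordered with respect to $\bar\omega$.**

Write $H^{\rm mf}=-\sum_{j,r}\phi_r\,i\beta_j\alpha_{j+r}$ and $\phi(k)=\sum_r\phi_re^{ikr}$. This trigonometric polynomial has real coefficients and differs from $\phi_c=1-e^{ik}$ by O(Δ). By Eq. (8), $\phi(0)=\mu$. The evolution it generates is

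$$\tau^{\rm mf}_t(\gamma(f))=\gamma(U_tf),\qquad U_t=e^{iht},\qquad h(k)=2\begin{pmatrix}0&i\phi^*\\-i\phi&0\end{pmatrix}.$$

Put $E=|\phi|$ and $u=\phi/E$. The matrix $h$ has eigenvalues $\pm2E$, with projections $\Pi_\pm$.

Let $e_x$ be the unit vector at $x$. The operators $a_x(s)=\gamma((1-P)U_se_x)$ annihilate Ω and anticommute with each other, and $\tau_s^{\rm mf}(\gamma_x)=a_x(s)+a_x^\dagger(s)$. Moreover,

$$\{a_x(s),a_y^\dagger(s')\}=K_{xy}(s,s'),\qquad K(s,s')=e^{-ihs}Se^{ihs'},\qquad\|K\|\le2.\tag{S1}$$

The equal-time covariance $K(t,t)$ gives

$$z^{\rm mf}(k,t)=z_0-iu\,{\rm Im}(u^*z_0)\,(1-\cos4Et).\tag{S2}$$

For $\phi=\phi_c$ we have $u^2=-e^{ik}$. Dropping the oscillating terms then leaves $\bar z=\frac12(z_0-e^{ik}z_0^*)$, which is Eq. (6). The ground state has $z=u$, which for $\phi_c$ gives Eq. (7).

### B. Dispersion

The even trigonometric polynomial $|\phi|^2-\mu^2$ vanishes at $k=0$, so it is divisible by $4\sin^2(k/2)$. Hence on $[-\pi,\pi]$

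$$E^2=\mu^2+p^2,\qquad p(k)=2\sin(k/2)\,[1+O(\Delta)].\tag{S3}$$

The correction is smooth and even, and its derivatives are also O(Δ).

**Lemma 1.** *Let $\zeta(s)=\Delta^{1/3}+(1+|s|)^{-1/3}$. For $s,s'\ge0$ and all $x,y$,*

$$|K_{xy}(s,s')|\le C\zeta(s-s'),\qquad|K_{xy}(s,s)-\bar\omega(\gamma_x\gamma_y)|\le C\zeta(s).$$

*Proof.* We have $E''=pp''/E+\mu^2p'^2/E^3$ and $p''=-\frac12\sin(k/2)+O(\Delta|k|)$. For $|k|\ge\Delta^{1/3}$ this gives $|E''|\ge|k|/C$. In the same region $|u'|\le C$, and $u$ differs from its critical value by $O(\Delta^{2/3})$.

Van der Corput's lemma [14] states that if $|\vartheta''|\ge\lambda$ on an interval, then $|\int e^{i\vartheta}A|\le C\lambda^{-1/2}(\sup|A|+\int|A'|)$.

Expand Eq. (S1) in $\Pi_\pm$. Each term has phase $kl-2E\xi$, with integer $l$ and $\xi=\pm s\pm s'$. For $|\xi|\ge1$, remove the region $|k|<\kappa=\max(\Delta^{1/3},|\xi|^{-1/3})$. The term is then bounded by $C[\kappa+(\kappa|\xi|)^{-1/2}]\le C\zeta(\xi)$. For $|\xi|<1$ this bound is trivial. Since $|\xi|\ge|s-s'|$, the first claim follows.

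For $s=s'$, the terms with $\xi=\pm2s$ are $O(\zeta(s))$. The others sum to $\sum_\pm\Pi_\pm S\Pi_\pm$, which is within $C\Delta^{1/3}$ of the symbol of $\bar\omega$ in $L^1$. ∎

### C. Finite-time scaling

Let $j_0(y)=\sin y/y$. Averaging Eq. (S2) over time gives

$$G^{\rm mf}_{\rm av}(t)=1-m^2-\int_kn+\int_kn\,\mathcal K,\tag{S4}$$

where

$$n(k)=\frac{{\rm Im}(e^{-ik}\phi)\,{\rm Im}(\phi^*z_0)}{p^2},\qquad\mathcal K=\frac{\mu^2+p^2j_0(4Et)}{E^2}.$$

The numerator of $n$ is a product of two odd functions. So $n$ is even and smooth in $(k,\mu,\Delta)$, and $z_0(0)=-1$ gives $n(0)=1+O(\Delta)$.

At Δ=0 we have $n=-\frac12\cot(k/2)\,{\rm Im}[(B-e^{-ik})z_0]$. Use $\int_k\cot(k/2)\sin rk=1$ for $r\ge1$, and expand to first order in Δ. This gives

$$1-m^2-\int_kn=\frac{1+m-m^2}2-\frac{1+m}2\mu+g_1\Delta+O(\Delta^2),\tag{S5}$$

with $g_1$ depending only on $V$ and $m$.

In the last term of Eq. (S4), the region $|k|>1$ contributes $O(\mu^2+t^{-3/2})$ by van der Corput's lemma. For $|k|\le1$, change variables to $p$ and put $\nu(p)=n\,dk/dp$. This function is smooth and even, with $\nu(0)=1+O(\Delta)$.

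Replace ν by ν(0), and then extend the integral to the real line. In the term $\mu^2/E^2$, each step costs $O(\mu^2)$. In the oscillating term, integrate by parts using

$$\sin4Et=-\frac{E}{4tp}\,\partial_p\cos4Et.$$

Each step then costs $O(t^{-2})$, because $[\nu(p)-\nu(0)]p/E^2$ has bounded variation on the original interval and $p/E^2$ has bounded variation outside it. What remains is $\nu(0)F(\mu t)/t$, where

$$F(x)=\int_{\mathbb R}\frac{dp}{2\pi}\left[j_0(4\varepsilon)+x^2\,\frac{1-j_0(4\varepsilon)}{\varepsilon^2}\right],\qquad\varepsilon=\sqrt{x^2+p^2}.$$

To evaluate it, use

$$\int_{\mathbb R}\frac{\sin s\varepsilon}{\varepsilon}\,dp=\pi J_0(sx)\quad(s>0),\qquad\frac{1-j_0(4\varepsilon)}{\varepsilon^2}=\frac14\int_0^4(4-s)\frac{\sin s\varepsilon}{\varepsilon}\,ds.$$

The result is

$$F(x)=\frac18\left[J_0(4x)+\int_0^{4x}(4x-y)J_0(y)\,dy\right].$$

Since $J_0-J_1'=J_1/y$, this is Eq. (5). Finally $F(\mu t)/t=O(|\mu|+1/t)$, so

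$$G^{\rm mf}_{\rm av}=\frac{1+m-m^2}2+g_1\Delta-\frac{1+m}2\mu+\frac{F(\mu t)}t+O(\Delta^2+t^{-3/2}).\tag{S6}$$

Taking $V=0$ and $\Delta=|\mu|$ gives Eq. (4).

## S.II. VALIDITY OF THE MEAN-FIELD DYNAMICS

We measure the distance from a Gaussian state through its annihilation operators, as is customary in mean-field limits [15]. Here there is no large particle number to suppress fluctuations. The small factor comes instead from dispersion, through the classical device of averaging over intermediate time windows.

### A. Sums of odd operators

Suppose $A_x$ is odd, has norm at most one, and is supported within distance $\ell\ge1$ of $x$. For $Y=\sum_xf_xA_x$, the familiar inequality $Y^\dagger Y\le\{Y^\dagger,Y\}$ leaves only pairs with $|x-y|\le2\ell$. Hence

$$\Big\|\sum_xf_xA_x\Big\|\le C\sqrt\ell\,\|f\|.\tag{S7}$$

**Lemma 2.** *For any translation-invariant even interaction $Z$,*

$$\|[Z,\gamma(f)]\|\le C\|Z\|_\star\|f\|,\qquad\big\|[Z,\tau_s^{\rm mf}([W,\gamma(f)])]\big\|\le C\|Z\|_\star\sqrt{1+|s|}\,\|f\|.$$

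*Proof.* Let $Z_r=\sum_jZ_{j,r}$ and $N_r=(1+r)^{3/2}\|Z_{0,r}\|$. Equation (S7) gives $\|[Z_r,\gamma(f)]\|\le CN_r\|f\|$. Summing over $r$ proves the first bound.

For the second, let $A_x=[Z_r,\tau_s^{\rm mf}([W,\gamma_x])]$. The inner operator is a fixed polynomial in the $\gamma(U_se_y)$ with $y$ near $x$. Since $h$ is banded, the part of $U_se_y$ beyond distance ℓ from $y$ has norm at most $Ce^{C|s|-\ell}$.

Truncating these vectors at distance ℓ defines an odd operator $A_x^\ell$ supported within $C(\ell+r)$ of $x$. The Leibniz rule and the first bound give

$$\|A_x^\ell\|\le CN_r,\qquad\|A_x^{\ell+1}-A_x^\ell\|\le CN_re^{C|s|-\ell}.$$

Apply Eq. (S7) to the telescoping sum that starts at $\ell=\lceil C|s|\rceil+1$. This gives $\|\sum_xf_xA_x\|\le CN_r\sqrt{1+r+|s|}\,\|f\|$, and we sum over $r$. ∎

### B. Normal-ordered terms

Fix an odd degree $N\ge3$, offsets $r_1,\dots,r_N$, and an integer $0\le l\le N$. Consider

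$$X_x(s)=a^\dagger_{x+r_1}(s)\cdots a^\dagger_{x+r_l}(s)\,a_{x+r_{l+1}}(s)\cdots a_{x+r_N}(s).$$

**Lemma 3.** *Let ρ be any state with $\rho(a_x^\dagger(s)a_x(s))\le\eta^2$ for all $x,s$. Let $Y=\sum_xf_xX_x(s)$ and $Y'=\sum_xf'_xX_x(s')$, with $s,s'\ge0$. Then*

$$|\rho(\{Y^\dagger,Y'\})|\le C\,[\eta^2+\zeta(s-s')]\,\|f\|\,\|f'\|.$$

It is essential that $C$ does not grow with $|s-s'|$.

*Proof.* Normal order both products in $\{X_x^\dagger(s),X_y(s')\}$ by Wick's theorem. The uncontracted terms cancel because $N$ is odd. A term with $q\ge1$ contractions has the form

$$\pm M_{xy}:\!A_x\tilde A_y\!:.$$

Here $M$ is an entrywise product of $q$ shifted copies of $K(s,s')$ or its conjugate. Schur's inequality $\|M_1\circ M_2\|\le\|M_1\|\|M_2\|$ for entrywise products gives $\|M\|\le2^q$. The normal-ordered monomials $A_x$ and $\tilde A_y$ each have degree $N-q$. Together they contain equally many creators and annihilators.

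*Case $q=N$.* Bound one factor of $K$ by Lemma 1, and sum two others by Cauchy–Schwarz. This is possible because $N\ge3$. All absolute row and column sums of $M$ are then at most $C\zeta(s-s')$, and so is $\|M\|$.

*Case $q<N$.* One of the two monomials contains a creator while the other contains an annihilator. By symmetry, suppose that $A_x$ has the creator. The inverse Wick formula gives

$$:\!A_x\tilde A_y\!:\;=\sum\pm M'_{xy}\,A'_x\tilde A'_y,$$

where $M'$ is another, possibly empty, entrywise product of contractions.

Only annihilators of $A_x$ and creators of $\tilde A_y$ are removed in this formula. So both $A_x'^\dagger$ and $\tilde A'_y$ still have an annihilator on the right. If Ψ is the cyclic vector of ρ, then $\|A_x'^\dagger\Psi\|$ and $\|\tilde A_y'\Psi\|$ are at most $C\eta$. Therefore

$$\Big|\sum_{x,y}(M\circ M')_{xy}\,\big\langle f_xA_x'^\dagger\Psi,\,f'_y\tilde A_y'\Psi\big\rangle\Big|\le C\|M\circ M'\|\,\eta^2\|f\|\,\|f'\|.$$

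Schur's inequality bounds $\|M\circ M'\|$, and the number of terms depends only on $N$. ∎

### C. Averaging over time windows

Define the interaction-picture map $\theta_t=\tau_t\circ\tau_{-t}^{\rm mf}$. It satisfies

$$\frac d{ds}\theta_s(A)=i\,\theta_s\big(\tau_s^{\rm mf}([D,\tau_{-s}^{\rm mf}(A)])\big).\tag{S8}$$

Set $T=\Delta^{-3/5}$.

**Lemma 4.** *Let $t\ge0$, and let Φ be the cyclic vector of any state. If $\|\theta_t(a_x(s))\Phi\|\le\eta$ for all $x,s$, then*

$$\|[\theta_{t+T}(\gamma(f))-\theta_t(\gamma(f))]\Phi\|\le C\Delta T\,(\eta+\Delta^{1/10})\,\|f\|.$$

*Proof.* By continuity we may take $f$ finitely supported, with $\|f\|=1$. Put $Y(s)=\tau_s^{\rm mf}([W,\gamma(U_{-s}f)])$. By Eq. (S8) and Lemma 2, in operator norm,

$$\theta_{t+T}(\gamma(f))-\theta_t(\gamma(f))=i\Delta\int_t^{t+T}\theta_s(Y(s))\,ds+O(\Delta^{3/2}T).$$

Apply Eq. (S8) again, now with the second bound of Lemma 2. This gives

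$$\|\theta_s(Y(s))-\theta_t(Y(s))\|\le C\Delta T^{3/2}=C\Delta^{1/10}.$$

It remains to bound $\theta_t\big(\int Y\,ds\big)\Phi$.

Normal order $Y(s)$ in the operators $a_x(s)$. The coefficients of its linear part are polynomials in the entries of $K(s,s)$. By the choice of $Q$, they vanish when these entries take their values in $\bar\omega$. Lemma 1 thus bounds the linear part by $C\zeta(s)$, whose integral over the window is at most $CT\Delta^{1/5}$.

The rest is a finite sum of operators $Y_i(s)$ of the type treated in Lemma 3, with coefficient vectors of bounded norm. Let $\rho=\langle\Phi,\theta_t(\cdot)\Phi\rangle$. Then

$$\Big\|\theta_t\Big(\int Y_i\,ds\Big)\Phi\Big\|^2\le\iint\rho\big(\{Y_i^\dagger(s),Y_i(s')\}\big)\,ds\,ds'\le CT^2(\eta^2+\Delta^{1/5}),$$

where we used $T^{-1/3}=\Delta^{1/5}$. Taking the square root proves the lemma. ∎

Now define

$$\eta(t)=\sup_{\|f\|=1}\|[\theta_t(\gamma(f))-\gamma(f)]\Omega\|=\sup_{\|f\|=1}\|[\tau_t(\gamma(f))-\tau_t^{\rm mf}(\gamma(f))]\Omega\|.$$

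Since $a_x(s)\Omega=0$, Lemma 4 applies with Φ=Ω and η=η(t). It gives

$$\eta(t+T)\le\eta(t)+C\Delta T\,[\eta(t)+\Delta^{1/10}].$$

Iterate from η(0)=0. By Lemma 2, a final incomplete window adds at most $C\Delta T=C\Delta^{2/5}$. Hence for all $t\ge0$,

$$\eta(t)\le\mathcal E(t)\equiv C\Delta^{1/10}e^{C\Delta t}.\tag{S9}$$

## S.III. THE NEAREST-NEIGHBOR CORRELATOR

Let $\omega_t=\omega\circ\tau_t$ and $\omega_t^{\rm mf}=\omega\circ\tau_t^{\rm mf}$. The prefix δ denotes the difference between their expectations. Equation (S9) has two immediate consequences:

- Their covariances obey $\|\delta S(t)\|\le C\eta(t)$. In particular $|\delta z(k,t)|\le C\eta(t)$ for almost every $k$.
- If $a=\gamma(f)$ annihilates $\omega_t^{\rm mf}$, then $\omega_t(a^\dagger a)\le\eta(t)^2\|f\|^2$. By Cauchy–Schwarz, every nonconstant monomial of bounded degree that is normal ordered with respect to $\omega_t^{\rm mf}$ has expectation $O(\eta(t))$ in $\omega_t$.

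We also use $\Delta\int_0^t(\eta+\zeta)\,ds\le C\mathcal E(t)$. We estimate $\Gamma_0+G$ and $\Gamma_0-G$ separately.

### A. The sum

The energy density $-G-B\Gamma_0+\Delta\,\omega_t(v_0)+O(\Delta^{3/2})$ is conserved by $H$. Likewise $H^{\rm mf}$ conserves its own energy density, in which the density $q_0$ of $Q$ replaces $v_0$.

By the second observation above and Lemma 1,

$$\omega_t(v_0)=\bar\omega(v_0)+O(\eta+\zeta),\qquad\omega_t^{\rm mf}(q_0)=\bar\omega(q_0)+O(\zeta).$$

Subtract the two conservation laws and use $(B-1)\delta\Gamma_0=O(\Delta\eta)$. This gives

$$\delta\Gamma_0+\delta G=2g_2\Delta+O(\Delta[\eta+\zeta]),\qquad 2g_2=(\bar\omega-\omega)(v_0-q_0).$$

The constant $g_2$ depends only on $V$ and $m$. Integrating,

$$\Big|\int_0^t(\delta\Gamma_0+\delta G-2g_2\Delta)\,ds\Big|\le C\mathcal E(t).\tag{S10}$$

### B. The difference

We first show that

$$|\omega_t(\gamma(f')[D,\gamma(f)])|\le C\Delta\,[\eta(t)+\zeta(t)]\,\|f\|\,\|f'\|.\tag{S11}$$

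Take $f$ and $f'$ of unit norm. The tail $V'$ contributes $O(\Delta^{3/2})$ by Lemma 2. Normal order $[W,\gamma(f)]$ with respect to $\omega_t^{\rm mf}$. As before, its linear part has norm $O(\zeta)$. The remainder $\chi=\sum_xf_x\chi_x$ consists of local odd terms of Wick degree at least three, and $\|\chi\|\le C$ by Eq. (S7).

Split $\gamma(f')=a+\tilde a^\dagger$ into an annihilator and a creator for $\omega_t^{\rm mf}$. Then

$$\gamma(f')\chi=\tilde a^\dagger\chi-\chi a+\{a,\chi\}.$$

The first two terms have expectation $O(\eta)$. The third is a sum of nonconstant normal-ordered monomials, with coefficients bounded by $C|f_x|\,|\{a,\gamma_y\}|$ and $y$ near $x$. These coefficients have bounded sum by Cauchy–Schwarz. So the third term also has expectation $O(\eta)$, which proves Eq. (S11).

By Eq. (S11) and its complex conjugate, the exact covariance obeys

$$\dot S=-i[h,S]+O(\Delta[\eta+\zeta])$$

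in operator norm. Subtract the mean-field equation. Replace $h$ by its critical value $h_c$, at a further cost $O(\Delta\eta)$, and integrate. The result is

$$\Big\|\int_0^t[h_c,\delta S]\,ds\Big\|\le C\mathcal E(t).$$

The αα entry of the symbol of $-i[h_c,\delta S]$ is $4\,{\rm Im}(\phi_c^*\delta z)$. Combining this with $|\phi_c|\le|k|$ and $|\delta z|\le C\eta$ gives, for almost every $k$,

$$\Big|\int_0^t{\rm Im}(\phi_c^*\,\delta z)\,ds\Big|\le C\mathcal E(t)\min(1,|k|t).$$

Since $1+e^{-ik}=-i\cot(k/2)\,\phi_c^*$, we have the exact identity

$$\Gamma_0-G=\int_k(1+e^{-ik})z=\int_k\cot(k/2)\,{\rm Im}(\phi_c^*z).$$

Therefore

$$\Big|\int_0^t(\delta\Gamma_0-\delta G)\,ds\Big|\le C\mathcal E(t)\int_k\min(|k|^{-1},t)\le C\mathcal E(t)\ln(2+t).\tag{S12}$$

Equations (S10) and (S12) give

$$|G_{\rm av}-G_{\rm av}^{\rm mf}-g_2\Delta|\le C\mathcal E(t)\,\frac{\ln(2+t)}t.$$

Insert Eq. (S6) and note that $\Delta^2\le\Delta e^{\Delta t}/t$. This proves Theorem 1 with $g=g_1+g_2$. ∎

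## S.IV. THE GROUND-STATE CRITICAL POINT

Repeat the construction of Sec. S.I A with $\bar\omega$ equal to the critical ground state, Eq. (7). Now $\mu=B-B_c^{\rm gs}$, which we assume nonzero. Take the reference vacuum to be the ground state of $H^{\rm mf}$, so that $P=\Pi_+$.

The proof of Lemma 1 still applies. On $|k|\ge\Delta^{1/3}$, the symbol $2\Pi_+$ has bounded derivative and is within $O(\Delta^{2/3})$ of the symbol of $\bar\omega$. Lemmas 2–4 therefore hold as well.

Let Φ be the cyclic vector of a ground state of $H$. This state minimizes the energy density. In its representation, $\tau_t$ is generated by an operator $H\ge0$ with $H\Phi=0$.

Let $\varrho_k\in[0,1]$ be the occupations of the quasiparticles of $H^{\rm mf}$ in this state. Using the reference vacuum as a trial state gives $\int_k2E\varrho_k\le C\Delta$. Since $E\ge|k|/C$, splitting the integral at $|k|=\sqrt\Delta$ gives $\int_k\varrho_k\le C\sqrt\Delta$. By translation invariance,

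$$\|a_x(s)\Phi\|\le C\Delta^{1/4}.$$

Define $\Lambda f=\gamma(f)\Phi$ for $f\in\ker P$. On this subspace $U_t=e^{-i|h|t}$ and $|h|\ge2|\mu|$. Thus $\theta_t(\gamma(f))\Phi=\Lambda_tf$, where

$$\Lambda_t=e^{iHt}\Lambda\,e^{i|h|t}.$$

Lemma 4 at $t=0$ gives $\|\Lambda_T-\Lambda\|\le C\Delta^{11/10}T$. The maps $\Lambda\mapsto\Lambda_t$ form a group of isometries, so the errors of successive windows add. For all real $t$,

$$\|\Lambda_t-\Lambda\|\le C(\Delta^{11/10}|t|+\Delta^{2/5}).$$

Choose a Schwartz function $w$ with $\int w=1$ and Fourier transform supported in $(-1,1)$. All frequencies of $\Lambda_t$ are at least $2|\mu|$, so $\int|\mu|\,w(|\mu|t)\Lambda_t\,dt=0$. Consequently

$$\|\Lambda\|\le\int|\mu|\,\big|w(|\mu|t)\big|\,\|\Lambda-\Lambda_t\|\,dt\le C\,\frac{\Delta^{11/10}}{|\mu|},$$

where $|\mu|\le C\Delta$ was used to absorb the term $\Delta^{2/5}$.

After normal ordering, the ground-state covariance differs from $2\Pi_+$ by at most $C\|\Lambda\|$ in operator norm. Hence

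$$\operatorname*{ess\,sup}_k\left|z(k)-\frac{\phi(k)}{|\phi(k)|}\right|\le C\,\frac{\Delta^{11/10}}{|\mu|}.$$

When the right side is less than one, $z$ has the same winding number as φ. If $z$ is not continuous, the winding number is understood as minus the index of its Toeplitz operator, which is stable under the same condition.

Finally, turn off $Q$ while holding μ fixed. By Eq. (S3), $|\phi|\ge|\mu|$ throughout this deformation. So φ has the winding number of $1+\mu-e^{ik}$, which is one for μ<0 and zero for μ>0. This proves Theorem 2. ∎
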